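# Nonlinear modulational instability in binary spin-orbit-coupled Bose-Einstein condensates: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear stability of flat states in two-component spin-orbit-coupled (SOC) Bose-Einstein condensates, using the full Gross-Pitaevskii equations. The densities, carrier momentum, detuning and signs of the interactions are arbitrary. In three dimensions, stability is decided by the sign of an explicit index $\Lambda$, which expresses Landau's criterion in the most favorable moving frame. States with $\Lambda>0$ are stable. Every state with $\Lambda<0$ is unstable, even if its linear modulational-instability gain vanishes at all wavenumbers. No wall, impurity or dissipation is needed: a self-reproducing network of resonant triads drives arbitrarily small perturbations to a fixed size. We also find an explicit range of linearly stable states that are nonlinearly unstable already in one dimension.

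## I. Introduction

Raman dressing endows a binary Bose-Einstein condensate (BEC) with synthetic spin-orbit coupling (SOC) [1]. The resulting system has striped, plane-wave and zero-momentum phases [2], and its excitation spectrum may contain a roton [3,4]. It lacks Galilean invariance, so a uniform current-carrying state is not equivalent to a state at rest.

A basic question about flat (continuous-wave, CW) states is whether they suffer modulational instability (MI). Bhat, Mithun, Malomed and Porsezian [5] computed the linear MI gain in one dimension (1D) for equal densities, and showed that SOC produces MI outside the usual immiscibility region. The subsequent dynamics was simulated in Ref. [6], and higher-order MI was recently analyzed in Ref. [7]. These studies start from exponentially growing linear modes. Ozawa, Pitaevskii and Stringari [8] also mapped out supercurrents whose excitation energies are real but partly negative. Such a violation of Landau's criterion [9] is usually expected to matter only when an outside agent, such as a thermal cloud, triggers the decay.

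Negative-energy waves can, however, destabilize an isolated system. Three waves whose frequencies and wave vectors add up to zero grow explosively [10], and a localized state can be destabilized by a negative-energy mode coupled to radiation [11]. Kueny and Morrison [12] conjectured, with numerical support from a plasma model, that chaotic motion may lead to instability even without a direct explosive resonance. To our knowledge, no sharp nonlinear criterion has been available for SOC condensates.

The aim of this work is to derive one. The main result is that, in 3D, failure of Landau's criterion in every moving frame always causes instability. No explosive triad is required. Instead, a fast atom moving across the SOC axis collides with the condensate and turns into two slower atoms. Each of them emits waves of negative total energy and is thereby accelerated back to the original state. We show that this cycle is realized by an exact solution.

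Several tools are borrowed. The stable half of the criterion uses the classical energy-momentum method [13]. Solutions emerging from an equilibrium as a power of time follow the finite-dimensional theory of Kozlov and Furta [14], and the use of high-order approximations follows Grenier [15]. Designed sets of resonant frequencies were used for a different purpose in Ref. [16].

Section II introduces the model and the linear theory. Section III states and proves the results, and Section IV concludes the paper.

## II. The model and linear-stability analysis

We consider the scaled Gross-Pitaevskii equations for $u=(u_1,u_2)^T$ in $d\le3$ dimensions,

$$
i\partial_tu=\Big(-\tfrac12\nabla^2-i\gamma\sigma_z\partial_x+\Gamma\sigma_x+\delta\sigma_z\Big)u+\mathrm{diag}\Big(\sum_lg_{jl}|u_l|^2\Big)u, \tag{1}
$$

where $g_{jj}=g_j$ and $g_{21}=g_{12}$. For $d=1$ and detuning $\delta=0$, this is the untrapped model of Ref. [5]. We assume $\gamma>0$, $\Gamma\neq0$ and $g_1\ne0$. One may exchange the components and reflect $x$, so the last assumption excludes only $g_1=g_2=0$.

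A CW state is $u=w\,e^{i(\mathbf q\cdot\mathbf r-\mu t)}$. Since $\Gamma\neq0$, the spinor $w$ can be taken real, with $w_1w_2\ne0$. A Galilean substitution removes $\mathbf q$ and shifts $\delta$ by $\gamma q_x$, so we set $\mathbf q=0$. Then $f=e^{i\mu t}u$ obeys

$$
if_t=G(f)\equiv\Big(-\tfrac12\nabla^2-i\gamma\sigma_z\partial_x+K\Big)f+\mathrm{diag}\Big(\sum_lg_{jl}(|f_l|^2-w_l^2)\Big)f, \tag{2}
$$

where we define

$$
K=\Delta\,ee^T,\quad \Delta=-\frac{\Gamma|w|^2}{w_1w_2},\quad \hat w=\frac w{|w|},\quad e=\frac{(w_2,-w_1)^T}{|w|},\quad M_{jl}=g_{jl}w_jw_l .
$$

Every pair $(w,\Delta)$ with $w_1w_2\Delta\ne0$ occurs for suitable $\Gamma$ and $\delta$.

Write $f=w+\psi$, $\psi=a+ib$, and look for small perturbations

$$
\psi=A(\hat a+\hat b)e^{i(\mathbf k\cdot\mathbf r-\Omega t)}+\bar A(\hat a-\hat b)e^{-i(\mathbf k\cdot\mathbf r-\Omega t)} .
$$

With $\varepsilon=k^2/2$ and $\xi=(\hat a,\hat b)$, linearization gives

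$$
H\xi=\Omega\tau\xi,\qquad H=\begin{pmatrix}\varepsilon+K+2M&\gamma k_x\sigma_z\\ \gamma k_x\sigma_z&\varepsilon+K\end{pmatrix},\qquad \tau=\begin{pmatrix}0&I\\ I&0\end{pmatrix}. \tag{3}
$$

The polynomial $F=\det(H-\Omega\tau)$ is monic and quartic in $\Omega$. Let $\Sigma$ be its real zero set. A *mode* is a point $\zeta=(\mathbf k,\Omega)\in\Sigma$, $\mathbf k\ne0$, at which the root is simple and the real eigenvector can be normalized by $4\hat a\cdot\hat b=1$. Its *velocity* is $\nabla_{\mathbf k}\Omega$. The simple roots of negative norm are the points $-\zeta$.

Denoting spatial averages by $\langle\cdot\rangle$, we measure perturbations by

$$
D[f]=\big\langle|\nabla f|^2+|ff^\dagger-ww^T|^2\big\rangle,\qquad N=\big\langle|\nabla a|^2+|\nabla b|^2+|a|^2+(e\cdot b)^2\big\rangle .
$$

The quadratic part of $D$ is comparable to $N$. We call the CW state:

- *linearly stable* if linearized solutions with harmonics $\pm\mathbf k$ obey $N(t)\le CN(0)$, with $C$ independent of $\mathbf k$ and $t\ge0$;
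- *nonlinearly stable* if there are $C,\alpha>0$ such that every smooth spatially periodic solution, of any period, with $|f(0)-w|\le\alpha$ obeys $D[f(t)]\le CD[f(0)]$ as long as $|ff^\dagger-ww^T|\le\alpha$;
- *explosively unstable* if there are $C,\alpha_0>0$ such that, whenever $0<\eta<\alpha<\alpha_0$, some smooth spatially periodic solution and some $t_1\le C/\eta$ satisfy

$$
\|f(0)-w\|_{C^1}\le\eta,\qquad \sup_{0\le t\le t_1}|f-w|\le\alpha,\qquad D[f(t_1)]\ge\alpha^2/C. \tag{4}
$$

The last property excludes both nonlinear stability and Lyapunov stability. Nonlinear stability implies linear stability, as one sees by letting the amplitude tend to zero and using continuity in $\mathbf k$.

The conserved energy in a frame moving along $x$ with velocity $c$ is

$$
E_c=\Big\langle f^\dagger\Big(-\tfrac12\nabla^2-i(\gamma\sigma_z-c)\partial_x+K\Big)f+\tfrac12\sum_{j,l}g_{jl}(|f_j|^2-w_j^2)(|f_l|^2-w_l^2)\Big\rangle .
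$$

Its quadratic part,

$$
Q_c=\big\langle\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+a\cdot(K+2M)a+b\cdot Kb+2a\cdot(\gamma\sigma_z-c)\partial_xb\big\rangle ,
$$

has the symbol $H-ck_x\tau$. For $\Delta>0$, put $y=(\gamma\sigma_z-c)\hat a$ and define

$$
\Lambda=\max_{c}\ \min_{\hat a\in\mathbb R^2,\ |\hat a|=1}\Big\{\hat a\cdot(K+2M)\hat a-2(\hat w\cdot y)^2-\big(\sqrt2\,|e\cdot y|-\sqrt\Delta\big)_+^2\Big\}, \tag{5}
$$

where $(\cdot)_+$ is the positive part. For $\Delta<0$, put $\Lambda=-\infty$.

**Lemma 1.** $\Lambda>0$ if and only if $Q_c\ge N/C$ for some $c$ and some $C>0$. If $H-ck_x\tau\ge0$ for some $c$ and all $\mathbf k$, then $\Lambda\ge0$.

*Proof.* If $\Delta<0$, the block $\varepsilon+K$ has a negative eigenvalue at small $k$. If $\Delta>0$, minimizing $\xi\cdot(H-ck_x\tau)\xi$ over $\hat b$ at $|\hat a|=1$ gives

$$
\varepsilon+\hat a\cdot(K+2M)\hat a-k_x^2\Big[\frac{(\hat w\cdot y)^2}{\varepsilon}+\frac{(e\cdot y)^2}{\varepsilon+\Delta}\Big]. \tag{6}
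$$

The worst case is $k_x^2=2\varepsilon$, and the infimum over $\varepsilon>0$ is then the expression in braces in Eq. (5). The subtracted term in Eq. (6) is bounded, and it equals $\hat b\cdot(\varepsilon+K)\hat b$ at the minimizer. Completing the square in $\hat b$ therefore gives $Q_c\ge N/C$ when $\Lambda>0$. The other implications follow directly from Eq. (6). ∎

We also need the spectrum at $k_x\to+\infty$. In the variables $\hat a\pm\hat b$, the matrix $\tau H$ is a bounded perturbation of a diagonal matrix with entries $\pm\varepsilon\pm\gamma k_x$. Its four roots are therefore simple, and its eigenvectors tend to the coordinate vectors, uniformly in the transverse wave vector $\mathbf k_\perp$. The same holds in a complex ball of radius $k_x/10$, so Cauchy's estimates give

$$
\Omega=\pm\varepsilon\pm\gamma k_x+O(1),\qquad \nabla_{\mathbf k}\Omega=\pm\mathbf k\pm\gamma\mathbf e_x+O(1/k_x),\qquad \mathrm{Hess}\,\Omega\to\pm I. \tag{7}
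$$

We call the modes with both upper signs *atoms*. For them, $\hat a,\hat b\to(\tfrac12,0)$.

Equation (7) yields a *continuation principle*. A polynomial that vanishes on an open piece of a simple branch vanishes on the zero set of an irreducible factor of $F$. It then vanishes, at each $\mathbf k$ with large $k_x$, on at least one of the four roots (7). The same is true within the plane $k_z=0$.

## III. Results and discussions

**Theorem 1.**

(i) If $\Lambda>0$, the CW state is nonlinearly stable for $d=1,2,3$.

(ii) If $d=3$, $\Lambda<0$ and the CW state is linearly stable, then it is explosively unstable.

Thus a 3D CW state with $\Lambda\ne0$ is nonlinearly stable if and only if $\Lambda>0$.

Part (i) is proved in Sec. III A and part (ii) in Secs. III B–E. Two explicit families of states are treated in Secs. III F and III G.

### A. $\Lambda>0$: stability

Write $f_j=(w_j+a_j)e^{ib_j/w_j}$. Initially $b$ can be chosen periodic and small. As long as $|ff^\dagger-ww^T|\le\alpha$, continuity keeps $b$ periodic. It also keeps $a$ and $e\cdot b$, which is proportional to the relative phase, of size $O(\alpha)$. We have

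$$
|\nabla f_j|^2=|\nabla a_j|^2+(1+a_j/w_j)^2|\nabla b_j|^2,\qquad \mathrm{Im}\,\bar f_j\partial_xf_j=(w_j+2a_j+a_j^2/w_j)\,\partial_xb_j .
$$

The term $w_j\partial_xb_j$ has zero average, and the terms of $E_c$ without derivatives depend only on $a$ and $e\cdot b$. Hence $E_c=Q_c(a,b)+O(\alpha)N$, and $D$ is comparable to $N$, uniformly in the period. By Lemma 1, for small $\alpha$ and suitable $c$, the conserved quantity $E_c$ is comparable to $D$. This proves (i). ∎

In a fixed box the pointwise proviso can be dropped. Choose the global phase so that $\langle w\cdot\mathrm{Im}\,\psi\rangle=0$. The Poincaré and Sobolev inequalities then give $E_c\ge\|\psi\|_{H^1}^2/C-C\|\psi\|_{H^1}^3$ for small $\psi$, which yields orbital stability in $H^1$.

### B. $\Lambda<0$: from resonant triads to instability

Let $\{\zeta_m\}$ be a finite set of modes, and let $\mathbb L$ be the additive group they generate. We call the set *isolated* if $\mathbb L\cap\Sigma=\{0,\pm\zeta_m\}$ and no nonzero element of $\mathbb L$ has zero wave vector. Projecting the quadratic terms of Eq. (2) on these modes gives

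$$
i\dot A_m=\partial H_3/\partial\bar A_m, \tag{8}
$$

where $H_3$ is the nonoscillating part of the cubic energy density

$$
2\sum_{j,l}g_{jl}\,w_j\,(\mathrm{Re}\,\psi_j)\,|\psi_l|^2 . \tag{9}
$$

**Lemma 2.** Let the CW state be linearly stable. Suppose that, for an isolated set of modes, Eq. (8) has a nonzero solution $A_m=X_m/|t|$ for $t<0$. Then the state is explosively unstable.

*Proof. Step 1: a formal solution.* Put

$$
f=e^{i\theta(t)}(w+\psi),\qquad \psi=\sum_{j\ge1}|t|^{-j}\psi^{(j)},\qquad \dot\theta=\sum_{j\ge2}|t|^{-j}\theta^{(j)} .
$$

Each $\psi^{(j)}$ is a finite sum of harmonics from $\mathbb L$. Its coefficients, and $\theta^{(j)}$, are polynomials in $\ln|t|$. The term $\psi^{(1)}$ is the superposition of the modes with amplitudes $X_m$. At order $j\ge2$, $\psi^{(j)}$ solves the linearized equation with a source made of $\theta^{(j)}w$ and lower-order terms. For harmonics outside $\Sigma$, this equation is uniquely solvable.

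At $\pm\zeta_m$, the source must be orthogonal to the eigenvector, and an amplitude $X_m^{(j)}$ remains free. At order 2 the orthogonality condition is Eq. (8). At order $j+1\ge3$ it is a linear differential system for $X^{(j)}$ in the variable $\ln|t|$, with constant coefficients and a polynomial source. Such a system always has a polynomial solution.

At the zero harmonic $a+ib$, the equation prescribes $(K+2M)a+\theta^{(j)}w$ and $Kb$. Linear stability implies $e\cdot(K+2M)e\neq0$, since otherwise the uniform datum $a=0$, $b=e$ would give $e\cdot a=t\Delta$. We set $w\cdot b=0$ and fix $w\cdot a$ by requiring $\langle|f|^2\rangle=|w|^2$ at order $j$. Three of the four equations then determine $e\cdot a$, $\theta^{(j)}$ and $e\cdot b$.

The fourth equation could leave a residual $i\beta(t)e^{i\theta}w$, with $\beta$ a real formal series. But then

$$
0=\tfrac{d}{dt}\langle|f|^2\rangle=2\beta\,\big(|w|^2+O(1/|t|)\big),
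$$

so $\beta=0$.

*Step 2: an exact solution.* For functions with wave vectors from $\mathbb L$, use the Banach-algebra norm $\|h\|=\sum(1+k)^2|h_{\mathbf k}|$. Given $J\ge4$, truncate the series so that

$$
\varrho=if_t-G(f)=O(|t|^{-J-2}),
$$

and take $\theta(-\infty)=0$. For $t\le-T$, with $T$ large depending on $J$, we have $\|f-w\|+\|\nabla f\|\le C/|t|$. In this step, $C$ never depends on $J$.

Let $\mathcal D_f=i\partial_t-G'(f)$. Given a source $S$ with finite norm $\|S\|_J=\sup_{t\le-T}|t|^{J+1}\|S(t)\|$, solve $\mathcal D_w\Phi=S$ by Duhamel's formula from $t=-\infty$. Let $\chi$ be the part of $\mathrm{Im}(w\cdot\Phi)/|w|^2$ with $k\le1$, and let $\varphi=\Phi-i\chi w$.

Linear stability says that the linearized flow is bounded in the seminorm $\|\varphi\|+\|\nabla\chi\|$. The linearized equation itself gives $\|\chi_t\|\le C(\|\varphi\|+\|\nabla\chi\|+\|S\|)$. Hence Duhamel's integral converges, and

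$$
\|\varphi\|+\|\nabla\chi\|+\|\chi_t\|\le C\Big(\frac1J+\frac1T\Big)|t|^{-J}\|S\|_J,\qquad \|\chi\|\le C|t|^{1-J}\|S\|_J. \tag{10}
$$

We seek an exact solution $f+h$ with $h=\varphi+i\chi f$. Gauge covariance gives $\mathcal D_fh=S+\mathcal R$, where

$$
\mathcal R=[G'(w)-G'(f)]\varphi+\Big(-\chi_t+i\nabla\chi\cdot\nabla+\tfrac i2\nabla^2\chi-\gamma\chi_x\sigma_z\Big)(f-w)+i\chi\varrho .
$$

Equation (2) thus becomes the fixed-point problem

$$
S=-\varrho-\mathcal R+\big[G(f+h)-G(f)-G'(f)h\big].
$$

By Eq. (10), the linear map $S\mapsto\mathcal R$ has norm at most $C/J+o(1)$ as $T\to\infty$. The bracket consists of quadratic and cubic terms in $h=O(|t|^{1-J})$, so its Lipschitz constant on the unit ball is $O(T^{3-J})$. Finally, $\|\varrho\|_J\to0$ as $T\to\infty$.

Choosing first $J$ and then $T$ large, we obtain a contraction. The resulting exact solution, again denoted by $f$, obeys $\|f-w\|\le C/|t|$. If $X_m\neq0$, its Fourier coefficient at $\mathbf k_m$ has modulus at least $1/(C|t|)$.

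*Step 3: periodic data.* Restrict this solution to $-2C/\eta\le t\le-2C/\alpha$. Truncate its initial value to finitely many harmonics, and move the wave vectors of a basis of $\mathbb L$ to nearby rational vectors.

On $\ell^1(\mathbb L)$, the single-particle evolution is isometric and depends strongly continuously on these vectors, while the nonlinearity is a fixed polynomial in convolutions. By Gronwall's inequality, the solution changes arbitrarily little on the finite time interval. The new solution is periodic, and it remains smooth because it is bounded. After a shift of time it satisfies Eq. (4). ∎

### C. $\Lambda<0$: the network of triads

In Secs. III C–E we assume the hypotheses of Theorem 1(ii). A relation $\zeta_1=\zeta_2+\zeta_3$ contributes $VA_1\bar A_2\bar A_3+\mathrm{c.c.}$ to $H_3$. If $\zeta_1$ and $\zeta_2$ are atoms with $k_x\to\infty$, Eq. (9) shows that the vertex $V$ tends to

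$$
V_\infty(\zeta_3)=4g_1w_1\hat a_1+2g_{12}w_2\hat a_2, \tag{11}
$$

where $\hat a$ belongs to $\zeta_3$. For three atoms the limit is $2g_1w_1\neq0$.

Call a mode in the plane $k_z=0$ *regular* if $k_x$, $\partial\Omega/\partial k_y$, the planar Hessian determinant of $\Omega$, and $V_\infty$ are all nonzero.

**Lemma 3.** There are regular modes $\zeta^\pm$ with $k_x^+>0>k_x^-$ and $\Omega^+/k_x^+<\Omega^-/k_x^-$.

*Proof.* At a simple root, each of the four conditions is the nonvanishing of a polynomial or a vector of polynomials. For $V_\infty$, use the columns of the adjugate of $H-\Omega\tau$.

All four conditions hold on the four roots (7) when $k_y=1$ and $k_x$ is large. The only case needing an argument is $V_\infty$ for $g_{12}=0$, on a root concentrated in the second component. If $\hat a_1=0$ there, the first-component rows of Eq. (3) give

$$
(\varepsilon+K_{11})\hat b_1=-\Gamma\hat b_2,\qquad (\Omega-\gamma k_x)\hat b_1=\Gamma\hat a_2 .
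$$

This contradicts $\Omega\hat b_2/(\varepsilon\hat a_2)\to1$.

By linear stability and the continuation principle, there is an open dense set of planar $\mathbf k$ such that all roots at $\pm\mathbf k$ are real, simple and satisfy the four conditions. At such $\mathbf k$ the eigenvectors diagonalize the form $H-ck_x\tau$. Its diagonal entries are positive multiples of $\Omega-ck_x$, evaluated on two regular modes at $\mathbf k$ and two at $-\mathbf k$.

If the lemma were false, some $c$ would satisfy $\Omega\ge ck_x$ on all regular modes. By continuity and rotational symmetry about the $x$ axis, $H-ck_x\tau\ge0$ would hold everywhere. Lemma 1 would then give $\Lambda\ge0$. ∎

A *network* consists of three atoms $B$, $B'$, $P=B+B'$ and two chains of atoms,

$$
B=z_0,z_1,\dots,z_n=P,\qquad B'=z_0',z_1',\dots,z'_{n'}=P .
$$

The differences $\ell_i=z_{i-1}-z_i$ and $\ell_i'=z'_{i-1}-z_i'$ are required to be modes, and we call them *side modes*. Atoms other than $B,B',P$ are called *inner*. We list all the modes in one row,

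$$
B,\ \ell_1,\ z_1,\ \dots,\ \ell_n,\ P,\ \ell'_{n'},\ \dots,\ z_1',\ \ell_1',\ B'. \tag{12}
$$

A mode with velocity $\mathbf v$ defines the point $\nu=(-\mathbf v,1)$ of real projective 3-space; this vector is normal to $\Sigma$. Lines and planes "through modes" will mean lines and planes through these points. The four *end lines* pass through $(\ell_1,z_1)$, $(\ell_1',z_1')$, $(\ell_n,z_{n-1})$ and $(\ell'_{n'},z'_{n'-1})$. They are *attached* to $B$, $B'$, $P$ and $P$, respectively.

**Lemma 4.** There is a network, with $n,n'$ large and even, such that:

(a) all its vertices are nonzero, all Hessians of $\Omega$ are nondegenerate, and the atoms of the chains are faster than the side modes;

(b) no four consecutive entries of the row (12) are coplanar;

(c) in each chain, the planes through $(\ell_i,z_i,\ell_{i+1})$ have no common point;

(d) $B,B',P$ are not collinear, end lines attached to different atoms do not meet, and an end line attached to one of $B,B',P$ does not meet the line through the other two.

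*Proof. Choice of side modes.* Fix ten regular modes, called types. Types 1–3 are close to $\zeta^+$, and types 4–6 are close to $\zeta^-$. Types 7–10 lie on the atom branch, with $k_y=1$ and large, well separated values of $k_x$. By Eq. (7), their velocities $\mathbf u$ have distinct $u_x$ and satisfy $u_x+k_x\ne\gamma$.

The planar map $\mathbf k\mapsto\mathbf u$ is locally invertible. After a small perturbation we may therefore assume that

$$
\mathbf k\wedge(\mathbf u'-\mathbf u)\neq0 \tag{13}
$$

for any two distinct types, and that the velocities of any three distinct types are not collinear. We require the same when any of the types is reflected in the $x$ axis. These properties hold uniformly in small neighborhoods of the types. In these neighborhoods $\kappa=|\mathbf k_\perp|$ is a function of $(k_x,\Omega)$, with $\partial\kappa/\partial\Omega\ne0$.

*The splitting triad.* Let $R\to\infty$ and take

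$$
\mathbf k_B=(\sqrt R,\,R,\,0),\qquad \mathbf k_{B'}=(\sqrt R,\,R\cos\vartheta,\,R\sin\vartheta).
$$

Both atoms have the same frequency $E\sim R^2/2$. By Eq. (7), the frequency mismatch of $B+B'$ is $R+R^2\cos\vartheta+O(1)$. It vanishes at some $\vartheta=\pi/2+o(1)$.

*Closing a chain in $k_x$ and $\Omega$.* The vectors $(k_x,\Omega)$ of the side modes must add up to $-(\sqrt R,E)$. Start the first chain with type 7 and end it with type 8. Use types 9 and 10 for the second chain. Fill each chain with blocks $(1,2,3)$ and $(4,5,6)$.

By Lemma 3, the direction $(0,-1)$ lies strictly inside the cone spanned by the sums of the two blocks. We can therefore reach the required total within $O(1)$, using an even number, of order $R^2$, of each block. Interleave the blocks so that the partial sums stay within $O(1)$ of a straight segment. Remove the remaining error by distributing it equally among the side modes.

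This fixes $k_x$ and $\Omega$ for every $z_i$. By Eq. (7), it also fixes the modulus $\rho_i$ of its transverse wave vector, with

$$
R/2<\rho_i<2R,\qquad \rho_i-\rho_{i-1}=O(R^{-1/2}).
$$

*Closing a chain in angle.* The difference $z_{i-1}-z_i$ has the required transverse length $\kappa_i$ if the transverse wave vector turns through an angle $\pm\theta_i$, where

$$
\theta_i=(\kappa_i/\rho_i)(1+o(1)).
$$

Either sign is allowed. Now add $(-1)^i\lambda$ to the frequency of $\ell_i$, where $0\le\lambda\le\lambda_0$ and $\lambda_0$ is small and fixed. The total frequency is unchanged, while $|\theta_i(\lambda_0)-\theta_i(0)|\ge1/(CR)$.

Give the $i$th turn the sign of $\theta_i(\lambda_0)-\theta_i(0)$. As $\lambda$ varies, the total angle sweeps an interval whose length is at least of order $R$, hence more than $2\pi$. For some $\lambda$, the chain ends exactly at $P$.

*Verification of (a)–(c).* Property (a) follows from Eqs. (7) and (11) and from regularity. For a side mode, the Hessian eigenvalue in the azimuthal direction is $\kappa^{-1}\partial\Omega/\partial\kappa\neq0$.

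Let $\hat{\mathbf n}$ be the transverse direction of an atom. Its velocity is $\rho(\hat{\mathbf n}+o(1))$, and the wave vectors and velocities of the neighboring side modes are orthogonal to $\hat{\mathbf n}$ up to $o(1)$.

Four consecutive entries of the row contain two atoms, with velocities $\mathbf v,\mathbf v'$, the side mode between them, with wave vector $\mathbf k$ and velocity $\mathbf u$, and a side mode of another type, with velocity $\mathbf u'$. Since $\mathbf v-\mathbf v'=\pm\mathbf k+o(1)$,

$$
\rho^{-1}\det(\mathbf v-\mathbf u,\ \mathbf v-\mathbf v',\ \mathbf u'-\mathbf u)=\pm\,\mathbf k\wedge(\mathbf u'-\mathbf u)+o(1).
$$

Thus Eq. (13) gives (b).

For (c), pass to a subsequence and consider the limits of the first three planes of a chain. They contain the point at infinity in the initial direction $\hat{\mathbf n}$. Projected along that direction, they become the lines $\mathbf u_1\mathbf u_2$, $\mathbf u_2\mathbf u_3$ and $\mathbf u_3\mathbf u_4$. These lines have no common point, because any three consecutive types are distinct. So the three limiting planes meet only at that point at infinity. Likewise, the last three meet only at infinity in the direction of $P$. The two directions differ by $\pi/4$, which proves (c) for large $R$.

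*Verification of (d).* Apply the linear map that fixes $\mathbf e_x$ and sends $\mathbf k_B,\mathbf k_{B'}$ to $\mathbf e_y,\mathbf e_z$. Up to $o(1)$, the velocities of $B,B',P$ become

$$
(\gamma,1,0),\qquad(\gamma,0,1),\qquad(\gamma,1,1).
$$

An end line joins $(u_x,0,0)$ to $(\gamma-k_x,1,0)$, $(\gamma-k_x,0,1)$ or $(\gamma+k_x,1,1)$, respectively, where $u_x$ and $k_x$ refer to its side mode. In the limit, two such lines attached to different atoms meet only if their values of $u_x$ coincide. One of them meets the line through the other two atoms only if $u_x+k_x=\gamma$. The choice of types 7–10 excludes both possibilities. ∎

### D. $\Lambda<0$: removal of accidental resonances

**Lemma 5.** The network of Lemma 4 can be perturbed so that its modes form an isolated set, whose only triads are $P=B+B'$, $z_{i-1}=z_i+\ell_i$ and $z'_{i-1}=z'_i+\ell'_i$.

*Proof. The manifold of networks.* Take $B$, $B'$ and the inner atoms as independent variables in $\mathbb R^4$. Each mode $\zeta_m$ is an integer combination of them, constrained to lie on $\Sigma$. The linearized constraints are $\nu_m\cdot d\zeta_m=0$.

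These constraints are independent. In any linear relation among them, the coefficient of an inner atom involves three normals, which are independent by (b). So only the constraints on $B,B',P$ could enter the relation, and (d) excludes this. Nearby networks therefore form an analytic manifold $\mathcal M$, on which (a)–(d) persist.

A single inner atom $z_i$ can be moved along a curve in $\mathcal M$. By (a), this changes the velocities of $\ell_i,z_i,\ell_{i+1}$ at a nonzero rate and leaves all other velocities fixed. Given two side modes, or two atoms not both among $B,B',P$, some such motion changes exactly one of their two velocities. After shrinking $\mathcal M$ to an open subset, we may assume that all velocities are distinct.

*The key claim.* Let $Z$ be a nonzero integer combination of the independent variables, viewed as a map $\mathcal M\to\mathbb R^4$. We claim that if a vector $\nu\neq0$ is orthogonal to the range of $dZ$ at some point, then $Z$ is a multiple of a single $\zeta_m$, and $\nu\parallel\nu_m$.

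By the multiplier rule,

$$
\nu\cdot Z=\sum_m\lambda_m\,\nu_m\cdot\zeta_m \tag{14}
$$

as linear functions of the independent variables. Let $[m]$ be the class of $\lambda_m\nu_m$ in $\mathbb R^4/\mathbb R\nu$. Comparing coefficients gives

$$
[\ell_i]=[z_i]+[\ell_{i+1}] \tag{15}
$$

at each inner atom of either chain, and

$$
[B]+[\ell_1]=[B']+[\ell_1']=[\ell_n]+[\ell'_{n'}]-[P]\equiv\Theta. \tag{16}
$$

A nontrivial relation among two or three independent normals places the point $\nu$ on their line or plane.

By (c), each chain has an inner atom at which all three terms of Eq. (15) vanish. Suppose that $[\ell_i]=0\ne[\ell_{i+1}]$, with $z_i$ and $z_{i+1}$ inner. Then $\nu$ lies on the line through $(z_i,\ell_{i+1})$ and in the plane through $(\ell_{i+1},z_{i+1},\ell_{i+2})$. By (b), it coincides with the point of $\ell_{i+1}$. This gives $[\ell_{i+1}]=0$, a contradiction. The same argument works in the opposite direction. Hence all side classes vanish, except possibly the four at the ends of the chains.

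If an end class is nonzero, Eq. (15) puts $\nu$ on the corresponding end line. Call the atom to which this line is attached *active*. By (d), at most one of $B,B',P$ is active.

The class of an inactive atom equals $\pm\Theta$. If $\Theta\ne0$, the point $\nu$ therefore lies on the line through any two inactive atoms. With three inactive atoms this is impossible, since the sides of a triangle have no common point. With one active atom it is excluded by (d). Hence $\Theta=0$.

Equation (16) now relates each of $B,B',P$ only to its neighbors in the row (12). The preceding line-and-plane argument then removes the four end classes, and all classes vanish. The velocities are distinct, so at most one multiplier survives in Eq. (14). This proves the claim.

*Conclusion.* If $Z$ is not a multiple of a single mode, it is a submersion. For almost every network it therefore avoids the null set $\Sigma\cup\{\mathbf k=0\}$.

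The claim also shows that each $\zeta_m$ is a submersion onto an open piece of its branch. For an integer $j$ with $|j|\ge2$, the polynomial $F(j\mathbf k,j\Omega)$ does not vanish on the roots (7), because $j\varepsilon\neq\pm j^2\varepsilon$. By the continuation principle, $j\zeta_m\notin\Sigma$ for almost every network.

There are only countably many $Z$, so almost every network is isolated and has no relations other than the formal ones. For long chains, the only formal three-term relations are the stated triads. ∎

### E. $\Lambda<0$: the explosive solution

**Lemma 6.** For this network, Eq. (8) has a solution $A_m=X_m/|t|$, $t<0$, with all $X_m\ne0$.

*Proof.* By changing the phase of $B$, and then those of the side modes, make every vertex equal to $i|V|$. Equation (8) then has real solutions. A triad $\zeta_1=\zeta_2+\zeta_3$ contributes $-|V|A_2A_3$ to $\dot A_1$, $|V|A_1A_3$ to $\dot A_2$, and $|V|A_1A_2$ to $\dot A_3$. We look for positive $X_m$.

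Let $W_0$ be the value of $|V|^2$ for the splitting triad, and $W_i$ its value for the $i$th triad of the first chain. Put

$$
I_i=X_{z_i}^2,\qquad Y=X_P^2,\qquad r=W_nI_{n-1},
$$

and use primes for the second chain. The equations for the side modes give $X_{\ell_i}^2=W_iI_{i-1}I_i$. The equations for the inner atoms then become linear:

$$
W_iI_{i-1}-W_{i+1}I_{i+1}=1. \tag{17}
$$

With $S=(W_0YI_0I_0')^{1/2}$, the equations for $B,B',P$ read

$$
S=I_0(1+W_1I_1)=I_0'(1+W_1'I_1')=Y(r+r'-1). \tag{18}
$$

Given $Y,r>0$, Eq. (17) can be solved backward, and all $I_i$ are positive. Since $n$ is even,

$$
I_0=h(Y+p),\qquad 1+W_1I_1=\frac{r+q}{h},\qquad h=\frac{W_2W_4\cdots W_n}{W_1W_3\cdots W_{n-1}},
$$

where $p,q>0$ depend only on the $W_i$. The first two equations in (18) give $r=S/(Y+p)-q$ and $r'=S/(Y+p')-q'$. The third becomes

$$
S\Big[\frac1{Y+p}+\frac1{Y+p'}-\frac1Y\Big]=\frac{\sqrt{W_0hh'}\,(Y^2-pp')}{\sqrt{Y(Y+p)(Y+p')}}=1+q+q'. \tag{19}
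$$

The middle expression vanishes at $Y=\sqrt{pp'}$ and tends to infinity with $Y$, so a root exists. At this root, both $S/(Y+p)$ and $S/(Y+p')$ exceed $1+q+q'$. Hence $r,r'>0$. ∎

Lemmas 2 and 4–6 prove Theorem 1(ii). The two positive terms in the bracket of Eq. (19) express the mechanism: two atoms return to $P$ for each one that leaves.

### F. Equal densities

Consider the states of Ref. [5], with $w_1=w_2=\sqrt{n_0}$ and $g_1=g_2=g$, so that $\Delta=-2\Gamma$. The set of velocities $c$ for which $Q_c$ is coercive is convex and symmetric under $c\to-c$. It is therefore enough to take $c=0$.

In the basis $\hat w,e$, the matrix $H$ splits into two $2\times2$ blocks. Coercivity requires $\Delta>0$ and, for all $\varepsilon\ge0$,

$$
[\varepsilon+2n_0(g+g_{12})](\varepsilon+\Delta)>2\gamma^2\varepsilon,\qquad \varepsilon+\Delta+2n_0(g-g_{12})>2\gamma^2 .
$$

Thus $\Lambda>0$ exactly when

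$$
\Gamma<0,\quad g+g_{12}>0,\quad \gamma^2<|\Gamma|+n_0(g-g_{12}),\quad \gamma<\sqrt{|\Gamma|}+\sqrt{n_0(g+g_{12})}. \tag{20}
$$

These states are nonlinearly stable for $d=1,2,3$. The statement in Ref. [5] that SOC causes MI for either sign of $\Gamma$ therefore does not extend to the region (20). This agrees with the known zero-momentum phase, whose boundary with the plane-wave phase is given by the third inequality [2,3].

### G. Strongly polarized states

We now show that Theorem 1(ii) applies to an open set of states, and that linear theory is insufficient in 1D as well. Fix $\gamma$, $w_1$, $g_2$ and $g_1>0$, with sound speed $s=\sqrt{g_1w_1^2}<2\gamma$. Define

$$
h_j(p)=p\Big[2\gamma-\frac p2-\sqrt{s^2+\frac{p^2}{4j^2}}\Big],\qquad \Delta_j=\max_{p>0}h_j(p).
$$

Then $0<\Delta_1<\Delta_2<\Delta_\infty=(2\gamma-s)^2/2$. As $s\to0$, these three thresholds tend to $\gamma^2$, $4\gamma^2/3$ and $2\gamma^2$.

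**Theorem 2.**

(i) Let $\Delta_1<\Delta<\Delta_\infty$. For any $g_{12}$ and all sufficiently small $w_2\neq0$, the CW state is linearly stable and has $\Lambda<0$.

(ii) Let $\Delta_1<\Delta<\Delta_2$, with finitely many values excluded. For every $g_{12}$, with at most two exceptions, and all sufficiently small $w_2\ne0$, the state is explosively unstable in 1D, on a ring of fixed length.

*Proof.* (i) First put $w_2=0$ at fixed $\Delta$. The components decouple in Eq. (3), giving phonons and spin waves:

$$
\Omega=\gamma k_x+k\sqrt{s^2+k^2/4},\qquad \Omega=\varepsilon-\gamma k_x+\Delta .
$$

The matrix $H-ck_x\tau$ is positive definite if

$$
|c-\gamma|<\sqrt{s^2+k^2/4},\qquad |c+\gamma|<k/2+\Delta/k .
$$

These two intervals overlap for every $k$, because $\Delta>h_1(k)$. Choose a continuous $c(k)$ in their intersection, equal to $\gamma$ for small $k$ and to $0$ for large $k$.

On the harmonics $\pm\mathbf k$, the form $Q_{c(k)}$ is conserved by the linearized flow and is uniformly comparable to $N$. In the basis $\hat w,e$, the ratio $Q_{c(k)}/N$ is continuous in $w_2$, uniformly in $\mathbf k$. This proves linear stability for small $w_2$.

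At $w_2=0$, take $\hat a=\hat w$ and $\hat a=e$ in Eq. (5). The inequality $\Lambda\ge0$ would require $|c-\gamma|\le s$ and $|c+\gamma|\le\sqrt{2\Delta}$. These are incompatible for $\Delta<\Delta_\infty$. By continuity, $\Lambda<0$ for small $w_2$.

(ii) At $w_2=0$, a spin wave $\zeta_0$ with wavenumber $p$ and a phonon $\zeta_1$ with wavenumber $-p/2$ satisfy $\zeta_0+2\zeta_1=0$ when $\Delta=h_2(p)$. Since $h_2$ is strictly concave, this equation has a simple root.

The only nonzero multiples of $\zeta_1$ on the phonon branches are $\pm\zeta_1$. The line $\mathbb R\zeta_1$ meets the spin-wave branch at the wavenumbers $p$ and $2\Delta/p$. The pair of modes is therefore isolated unless $4\Delta/p^2$ is an integer. This excludes only finitely many values of $\Delta$, because $4h_2(p)/p^2$ is strictly decreasing and is bounded where $h_2>\Delta_1$.

By the implicit function theorem, the resonance persists for small $w_2$. It remains isolated, since large multiples of $\zeta_1$ stay off $\Sigma$ by Eq. (7).

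Now $H_3=VA_0A_1^2+\mathrm{c.c.}$, with $V=V'w_2+O(w_2^2)$. The density (9) and the first-order corrections to the eigenvectors are affine in $g_{12}$. Hence $V'$ is a polynomial of degree at most two in $g_{12}$, and it suffices to show that $V'\neq0$ at $g_{12}=0$.

Put $\varepsilon=p^2/8$ and $\beta=(1+2s^2/\varepsilon)^{1/2}>1$. Up to normalization, the phonon has $(\hat a_1,\hat b_1)=(1,\beta)$, and the spin wave has $(\hat a_2,\hat b_2)=(1,1)$. To first order in $w_2$, Eq. (3) gives the first component of the spin wave as

$$
\hat a_1=\frac{\Gamma(2\beta-4)}{12\varepsilon},\qquad \hat b_1=\frac{\Gamma(2\beta-3-\beta^2)}{12\varepsilon},\qquad \Gamma=-\frac{w_2\Delta}{w_1} .
$$

Up to normalization, Eq. (9) then yields

$$
V'w_2=2g_1w_1\big[(3-\beta^2)\hat a_1-2\beta\hat b_1\big]=2g_1w_1\,\frac{\Gamma(\beta-1)}{\varepsilon}\neq0 .
$$

When $V\ne0$, a change of phases turns Eq. (8) into $\dot A_0=|V|\bar A_1^2$, $\dot A_1=2|V|\bar A_0\bar A_1$. This system has the solution $A_m=X_m/|t|$ with $X_0=1/(2|V|)$ and $X_1=1/(\sqrt2|V|)$. Lemma 2 applies. Its Step 2 already produces a periodic solution, so the period does not depend on $\eta$. ∎

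The results are collected in Table I.

**Table I.** Summary of the stability analysis.

| Case | Parameters | $d$ | Inference |
|---|---|---|---|
| 1 | $\Lambda>0$ | 1, 2, 3 | Nonlinearly stable |
| 2 | $\Lambda<0$ | 3 | Always unstable, either linearly or explosively |
| 3 | Equal densities, region (20) | 1, 2, 3 | Nonlinearly stable |
| 4 | Small $w_2$, $\Delta_1<\Delta<\Delta_\infty$ | 3 | Linearly stable, explosively unstable |
| 5 | Small $w_2$, $\Delta_1<\Delta<\Delta_2$, with the exceptions in Theorem 2(ii) | 1, 2, 3 | Linearly stable, explosively unstable |

## IV. Conclusions

We have determined the nonlinear stability of all CW states of the 3D binary SOC condensate with $\Lambda\neq0$, assuming only that one intra-species interaction is nonzero. The boundary is set by Landau's criterion in the most favorable frame. States that violate this criterion but have no linear MI are unstable under the conservative dynamics alone: suitable perturbations of size $\eta$ reach a fixed size within a time of order $1/\eta$. Such states also exist in the 1D model.

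Some questions remain open. We have not treated the borderline $\Lambda=0$. In one and two dimensions, we have proved nonlinear instability of linearly stable states only in the range given by Theorem 2(ii). In 3D, the growing perturbations are specially prepared, contain large wavenumbers, and have a period that depends on $\eta$. The results therefore give no estimate of the lifetime under random noise in a finite trap.
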